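\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\qb{\mathbb Q}
\def\rb{\mathbb R}
\def\nb{\mathbb N}
\def\zb{\mathbb Z}
\def\eb{\mathbb E}
\def\pb{\mathbb P}
\def\bff{\mathbf f}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\title{\bf Partitions into real powers in very short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa>0$ be non-integral, let $m\in\nb\cup\{\infty\}$, and put $L=x^{1/(1+\kappa)}$.
We count the partitions into the real numbers $\ell^\kappa$, each used at most $m$ times, whose
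sum lies in $(x,x+h]$. We prove an asymptotic formula of Hardy--Ramanujan type for $h$ as small as
$\exp(-\sqrt L/\log^4L)$, whereas exponential sum estimates reach only the scale
$\exp(-c\log^{3/2}L)$. The result holds for all parts $f(\ell)$ such that the derivatives of $f$
behave like those of $u^\kappa$, and in this class the range of $h$ is best possible apart from the
power of the logarithm. The proof combines a new lower bound for the distance from a smooth vector
to a rational subspace with the reverse Minkowski theorem.
\end{abstract}

\section{Introduction and statement of results}\label{sec1}

\subsection{Background}

Let $\kappa>0$. When $\kappa$ is an integer, the asymptotic behaviour of the number of partitions
into the powers $\ell^\kappa$ is known from the work of Hardy and Ramanujan \cite{HR}, Wright
\cite{Wr} and Roth and Szekeres \cite{RS}. When $\kappa$ is not an integer, the question can be
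posed in two ways.

The first is to round the parts, which leads to the Piatetski-Shapiro sequence
$(\lfloor\ell^\kappa\rfloor)_{\ell\in\nb}$. For $\kappa=1/2$ this problem was solved by Luca and
Ralaivaosaona \cite{LR} and by Chern \cite{Ch}. Zhou and Li \cite{ZL} solved it for all $\kappa$
and all bounds on the multiplicities; see also Lipnik, Madritsch and Tichy \cite{LMT}.

The second way is older. One keeps the parts as they are, and counts the solutions of
\begin{equation}\label{eqcount}
x<\sum_{\ell\ge1}r_\ell\,\ell^\kappa\le x+h,\qquad r_\ell\in\zb,\quad 0\le r_\ell\le m.
\end{equation}
This is the number of states of an ideal quantum gas in a given energy window; see Agarwala and
Auluck \cite{AA}. Ingham's Tauberian theorem \cite{In} was designed for real parts, and treats a
fixed $h$ under a monotonicity hypothesis. For integral $\kappa$ one cannot go below $h=1$. For
non-integral $\kappa$ there is no such obstruction, and a unit interval near $x$ contains
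exponentially many sums in terms of
\[
L=x^{1/(1+\kappa)}.
\]
How small may $h$ be before the Hardy--Ramanujan formula breaks down?

\medskip

To treat an interval of length $h$ by the method of Roth and Szekeres, one needs a lower bound for
$\sum_{\ell\le L}\|t\ell^\kappa\|^2$ for all $t$ up to about $1/h$, where $\|u\|$ is the distance
from $u$ to $\zb$. Such bounds are usually derived from equidistribution. Van der Corput's method,
which is used in \cite{ZL}, allows $t$ to be any fixed power of $L$. Vinogradov's method
\cite[\S8.5]{IK} allows $\log t\le c\log^{3/2}L$. The same exponent $3/2$ limits Karatsuba's
equidistribution theorem \cite{Ka} and the theorem of Hildebrand and Tenenbaum \cite{HT} on smooth
numbers in short intervals. We know of no asymptotic formula for \eqref{eqcount} beyond this
scale. The related problem of sums of a bounded number of roots modulo one has been studied by
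Steinerberger \cite{St}, Iyer \cite{Iy} and Korsky \cite{Ko}; there the precision is a power of the
size of the radicands.

\subsection{Main results}

In this paper we replace $\log^{3/2}L$ by $L^{1/2-o(1)}$, and we show that this is the true
threshold for a natural class of sequences. Put $\alpha=1/\kappa$. Let $\mathcal F_\kappa$ be the
set of positive functions $f\in C^\infty([1,\infty))$ for which there is an $A\ge2$ with
\begin{equation}\label{eqclass}
A^{-j-1}\le \frac{u^{j-\kappa}|f^{(j)}(u)|}{j!}\le A^{j+1}\qquad(u\ge1,\ j\ge0).
\end{equation}
Hypotheses of this kind are customary in Vinogradov's method. If $\kappa\notin\nb$ then
$|\binom\kappa j|\asymp(j+1)^{-\kappa-1}$, so that $u^\kappa\in\mathcal F_\kappa$.

Our results rest on a Diophantine inequality. We write $|y|$ for the standard Euclidean norm. A
subspace $U\subset\rb^N$ is \emph{rational} if it is spanned by integer vectors. Its height
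$H(U)\ge1$ is the determinant of the lattice $U\cap\zb^N$, and $H(\{0\})=1$.

\begin{proposition}\label{pro1}
For every $A\ge2$ there are $c>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let
$F\in C^\infty([0,1])$ be a real function with
\begin{equation}\label{eqF}
A^{-j-1}\le |F^{(j)}(u)|/j!\le A^{j+1}\qquad(0\le u\le1,\ j\ge0).
\end{equation}
Put $\bff=N^{-1/2}(F(i/N))_{0\le i<N}$ and $T_0=\exp(\sqrt N/\log^2N)$. Then every rational
subspace $U\subset\rb^N$ satisfies
\[
\dist(\bff,U)+\frac1{T_0}\ge \frac{c}{H(U)\,e^{\dim U}}.
\]
\end{proposition}

\begin{remark}
The case $\dim U=1$ gives $\sum_{i<N}\|tF(i/N)\|^2\gg1$ for $1\le t\le T_0/N$. This is much too
weak for the method of \cite{RS}, which needs a lower bound of order $\log t$. The subspaces of
higher dimension make up for it, by showing that the sum is small for very few $t$.
\end{remark}

For $f\in\mathcal F_\kappa$ and $m\in\nb\cup\{\infty\}$, let $P_{f,m}(x,h)$ be the number of
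solutions of \eqref{eqcount} with $f(\ell)$ in place of $\ell^\kappa$. Define
\[
\Psi(\tau)=\sum_{\ell\ge1}\log\sum_{0\le r\le m}e^{-r\tau f(\ell)},\qquad
\rho_{f,m}(x)=\frac{\exp(\Psi(\tau)+\tau x)}{\sqrt{2\pi\Psi''(\tau)}},
\]
where in the second formula $\tau$ is the unique positive solution of $\Psi'(\tau)+x=0$. The two
main theorems are the following.

\begin{theorem}\label{mth1}
Let $\kappa>0$, $f\in\mathcal F_\kappa$ and $m\in\nb\cup\{\infty\}$. As $x\to\infty$,
\[
P_{f,m}(x,h)\sim h\,\rho_{f,m}(x)
\]
uniformly for
\begin{equation}\label{eqrange}
\exp\bigl(-\sqrt L/\log^4L\bigr)\le h\le1,\qquad L=x^{1/(1+\kappa)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{mth2}
Let $\kappa>0$ be non-integral and let $\varepsilon>0$. There is an $f\in\mathcal F_\kappa$ with
$|f(u)-u^\kappa|\le\varepsilon/u$ for $u\ge1$ which has the following property. For every
$m\in\nb\cup\{\infty\}$ there is a sequence of pairs $(x,h)$ with $x\to\infty$ and
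\[
\exp\bigl(-\sqrt L\,(\log L)^{3+\alpha}\bigr)\le h\le1,
\]
along which $P_{f,m}(x,h)=o(h\,\rho_{f,m}(x))$.
\end{theorem}

\begin{remark}
Theorem \ref{mth2} concerns the class $\mathcal F_\kappa$. For $f(u)=u^\kappa$ itself we expect the
formula to persist down to $h=\exp(-L^{1-\varepsilon})$, and we do not prove this. By Theorem
\ref{mth2}, a proof would have to use more than the bounds \eqref{eqclass}. No formula can hold for
$h\le e^{-CL}$ with $C$ large, because $h\rho_{f,m}(x)$ then tends to $0$.
\end{remark}

For pure powers the main term is explicit. We write $P_{\kappa,m}$ for $P_{f,m}$ when
$f(u)=u^\kappa$.

\begin{corollary}\label{mcor1}
Let $\kappa>0$ be non-integral. As $x\to\infty$, uniformly in the range \eqref{eqrange},
\[
P_{\kappa,m}(x,h)\sim \frac{C\,h}{\sqrt{2\pi(1+\alpha)\beta}}
\Bigl(\frac\beta x\Bigr)^{\frac{2+\alpha+2b}{2(1+\alpha)}}
\exp\Bigl((1+\kappa)\beta^{\frac1{1+\alpha}}x^{\frac1{1+\kappa}}\Bigr),
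\]
where $\beta=(1-(m+1)^{-\alpha})\,\alpha\,\Gamma(1+\alpha)\zeta(1+\alpha)$, the first factor being $1$
for $m=\infty$, and
\[
(b,C)=\begin{cases}\bigl(1/2,\ (2\pi)^{-\kappa/2}\bigr),& m=\infty,\\
\bigl(0,\ (m+1)^{-1/2}\bigr),& m\in\nb.\end{cases}
\]
\end{corollary}

Taking $\kappa=1/2$, we obtain the unrounded counterparts of the formulas in \cite{LR} and \cite{Ch}.

\begin{corollary}\label{mcor2}
As $x\to\infty$, uniformly for $\exp(-x^{1/3}/\log^4x)\le h\le1$,
\begin{align*}
P_{1/2,\infty}(x,h)&\sim \frac{(4\zeta(3))^{1/3}\,h}{(2\pi)^{1/4}\sqrt{6\pi}\,x^{5/6}}
\exp\Bigl(\tfrac32(4\zeta(3))^{1/3}x^{2/3}\Bigr),\\
P_{1/2,1}(x,h)&\sim \frac{(3\zeta(3))^{1/6}\,h}{\sqrt{12\pi}\,x^{2/3}}
\exp\Bigl(\tfrac32(3\zeta(3))^{1/3}x^{2/3}\Bigr).
\end{align*}
In particular, every large real number $x$ lies within $\exp(-x^{1/3}/\log^4x)$ of a sum of square
roots of distinct positive integers.
\end{corollary}

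The plan of the paper is the following. In Section \ref{sec2} we reduce Theorem \ref{mth1} to an
integrated form of the second condition of Roth and Szekeres, and we deduce Corollary \ref{mcor1}.
In Section \ref{sec3} we derive this condition from Proposition \ref{pro1} and the reverse Minkowski
theorem of Regev and Stephens-Davidowitz \cite{RSD}. In Section \ref{sec4} we prove Proposition
\ref{pro1}, using Dobrowolski's theorem \cite{Do}. Section \ref{sec5} contains the construction for
Theorem \ref{mth2}.

\section{The proof of Theorem \ref{mth1}}\label{sec2}

In this section implied constants may depend on $f$ and $m$. Put $e(u)=e^{2\pi iu}$ and
\[
\omega=L^{\kappa+1/2},\qquad T_1=\exp\bigl(2\sqrt L/\log^4L\bigr).
\]
We use only two properties of the parts. They take the place of the two conditions in \cite{RS}.
\begin{enumerate}[(I)]
\item $f(\ell)\asymp\ell^\kappa$ for $\ell\ge1$.
\item For each fixed $\eta>0$ there is a $c_1>0$ such that, for large $L$ and uniformly in $V\ge0$,
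\[
\omega\int_{V/\omega\le|t|\le T_1}\exp\Bigl(-\eta\sum_{L/2\le\ell\le2L}\|tf(\ell)\|^2\Bigr)dt
\ll_\eta e^{-c_1V^2}+\frac1L.
\]
\end{enumerate}
Condition (I) is the case $j=0$ of \eqref{eqclass}. Condition (II) is proved in Section \ref{sec3}.

We work with the usual probabilistic form of the saddle-point method; compare Fristedt \cite{Fr}.
For $\tau>0$ let $X_1,X_2,\dots$ be independent, with $\pb(X_\ell=r)$ proportional to
$e^{-r\tau f(\ell)}$ for the integers $0\le r\le m$. Then $S=\sum_\ell X_\ell f(\ell)$ has mean
$-\Psi'(\tau)$ and variance $\sigma^2=\Psi''(\tau)$. A given partition with sum $s$ has probability
$e^{-\tau s-\Psi(\tau)}$. The mean decreases from $\infty$ to $0$ as $\tau$ increases, and we choose
$\tau$ so that it equals $x$. Put $\varphi(t)=\eb\,e(t(S-x))$.

\begin{lemma}\label{lem21}
We have $\tau\asymp L^{-\kappa}$ and $\sigma\asymp\omega$. Moreover, as $x\to\infty$,
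\[
\sigma\int_{|t|\le T_1}\bigl|\varphi(t)-e^{-2\pi^2\sigma^2t^2}\bigr|\,dt\to0.
\]
\end{lemma}

\begin{proof}
Write $v_\ell=\tau f(\ell)$, and note that $\tau\to0$. For $j=1,2,3$ we have
$\eb(v_\ell X_\ell)^j\ll e^{-v_\ell/2}$. This is clear for finite $m$, while for $m=\infty$ it follows
from
\[
(1-e^{-v})\sum_{r\ge1}(rv)^je^{-rv}\ll(1-e^{-v})\sum_{r\ge1}e^{-rv/2}\le2e^{-v/2}.
\]
By (I),
\begin{equation}\label{eqmom}
\sum_{\ell\ge1}\eb(v_\ell X_\ell)^j\ll\sum_{\ell\ge1}e^{-v_\ell/2}\ll\tau^{-\alpha}.
\end{equation}
For $\ell\asymp\tau^{-\alpha}$ we have $v_\ell\asymp1$, so $X_\ell$ takes each of the values $0$ and
$1$ with probability $\gg1$. Hence $\tau x\asymp\tau^{-\alpha}$ and
$\tau^2\sigma^2\asymp\tau^{-\alpha}$, which gives the first two assertions.

By \eqref{eqmom} with $j=3$, the Lyapunov ratio of $S$ is $O(L^{-1/2})$. Therefore
$\varphi(t/\sigma)\to e^{-2\pi^2t^2}$ uniformly on bounded sets, and for fixed $V$ the range
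$|t|\le V/\omega$ contributes $o(1)$. For $L/2\le\ell\le2L$ we have
\[
|\eb\,e(tX_\ell f(\ell))|^2\le1-2\,\pb(X_\ell=0)\pb(X_\ell=1)\bigl(1-\cos2\pi tf(\ell)\bigr)
\le e^{-2\eta\|tf(\ell)\|^2}
\]
with a fixed $\eta>0$. By (II), the rest of the integral contributes $O(e^{-c'V^2}+1/L)$ for some
$c'>0$. Now let $V\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
Since $\tau h\to0$,
\begin{equation}\label{eqPS}
P_{f,m}(x,h)=(1+o(1))\,e^{\Psi(\tau)+\tau x}\,\pb(0<S-x\le h).
\end{equation}
By Selberg's construction (see \cite{Va}) there are continuous integrable functions
$\chi^-\le\mathbf 1_{(0,h]}\le\chi^+$ whose Fourier transforms are supported in $[-T_1,T_1]$ and
which satisfy $\int|\chi^\pm-\mathbf 1_{(0,h]}|=1/T_1$. By \eqref{eqrange} we have $1/T_1=o(h)$, and
so $|\widehat{\chi^\pm}|\le2h$. Let $Z$ be Gaussian with mean $0$ and variance $\sigma^2$. Fourier
inversion and Lemma \ref{lem21} give
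\[
\eb\,\chi^\pm(S-x)=\int_{-T_1}^{T_1}\widehat{\chi^\pm}(t)\varphi(t)\,dt
=\eb\,\chi^\pm(Z)+o\Bigl(\frac h\sigma\Bigr)=\frac{(1+o(1))h}{\sigma\sqrt{2\pi}}.
\]
Together with \eqref{eqPS}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mcor1}]
Denote by $\Psi_\infty$ the function $\Psi$ for $f(u)=u^\kappa$ and $m=\infty$. For finite $m$ we
have $\Psi(\tau)=\Psi_\infty(\tau)-\Psi_\infty((m+1)\tau)$. Also
\[
\Psi_\infty(\tau)=\frac1{2\pi i}\int_{\Re s=\alpha+1}\Gamma(s)\zeta(s+1)\zeta(\kappa s)\tau^{-s}\,ds.
\]
Moving the line to $\Re s=-1/2$, across the poles at $s=\alpha$ and $s=0$, we find for every $m$
\[
\Psi(\tau)=\kappa\beta\tau^{-\alpha}+b\log\tau+\log C+O(\tau^{1/2}).
\]
The same argument shows that this expansion may be differentiated. With
$\tau_0=(\beta/x)^{1/(1+\alpha)}$ it follows that $\tau=\tau_0(1+O(\tau_0^\alpha))$ and
$\Psi''(\tau)\sim(1+\alpha)\beta\tau_0^{-\alpha-2}$. The function $\kappa\beta\tau^{-\alpha}+x\tau$ is
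stationary at $\tau_0$, so its value at $\tau$ is $(1+\kappa)\beta\tau_0^{-\alpha}+O(\tau_0^\alpha)$.
Inserting these estimates into $\rho_{f,m}(x)$ gives the corollary.
\end{proof}

\section{The check of the condition (II)}\label{sec3}

We need the reverse Minkowski theorem.

\begin{lemma}[Regev and Stephens-Davidowitz \cite{RSD}]\label{lem31}
Let $\Lambda$ be a lattice in a Euclidean space of dimension $N$. Suppose that every nonzero
sublattice of $\Lambda$, of any rank, has determinant at least $1$. Then
\[
\sum_{y\in\Lambda}\exp\bigl(-100\pi(\log N+2)^2|y|^2\bigr)\le\frac32 .
\]
\end{lemma}

Let $\bff$ be as in Proposition \ref{pro1}, so that $1/A\le|\bff|\le A$. For $T\ge1$ define a
Euclidean norm on $\rb^N$ by
\begin{equation}\label{eqnorm}
|y|_T^2=\min_{t\in\rb}\Bigl(|y-t\bff|^2+\frac{t^2}{T^2}\Bigr)
=|y|^2-\frac{\langle y,\bff\rangle^2}{T^{-2}+|\bff|^2}
=y^{\mathsf T}(I+T^2\bff\bff^{\mathsf T})^{-1}y.
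\end{equation}
We write $\det_T$ for determinants of lattices with respect to this norm. The projection of $\bff$
to a subspace $U$ has squared length $|\bff|^2-\dist(\bff,U)^2$. Hence, for rational $U$,
\begin{equation}\label{eqdet}
{\det}_T(U\cap\zb^N)^2=H(U)^2\,\frac{T^{-2}+\dist(\bff,U)^2}{T^{-2}+|\bff|^2}.
\end{equation}

\begin{lemma}\label{lem32}
Under the hypotheses of Proposition \ref{pro1} there are $c_2,C_2>0$, depending only on $A$, such
that for $B\ge C_2\log^2N$ and $V\ge0$
\[
\int_{V\le|t|\le T_0/\sqrt B}\exp\bigl(-B\dist(t\bff,\zb^N)^2\bigr)dt
\le\int_{|t|\ge V}e^{-Bt^2/A^2}dt+O_A(e^{-c_2B}).
\]
\end{lemma}

\begin{proof}
Take $T=T_0$. By \eqref{eqdet} and Proposition \ref{pro1}, every nonzero rational $U$ satisfies
\[
{\det}_T(U\cap\zb^N)\ge\frac{c\,e^{-\dim U}}{\sqrt{2(1+A^2)}}\ge c_0^{\dim U},
\]
with $c_0=c_0(A)>0$. Passing to a subgroup of finite index increases the determinant. Thus
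$\det_TM\ge c_0^{\rk M}$ for every nonzero subgroup $M\subset\zb^N$. In particular $|y|_T\ge c_0$ for
all nonzero $y\in\zb^N$.

Apply Lemma \ref{lem31} to $\zb^N$ with the norm $|\cdot|_T/c_0$. For
$B\ge200\pi(\log N+2)^2/c_0^2$ we obtain
\begin{equation}\label{eqtheta}
\sum_{y\ne0}e^{-B|y|_T^2}\le e^{-c_0^2B/2}\sum_{y\ne0}e^{-B|y|_T^2/2}\le e^{-c_0^2B/2}.
\end{equation}
For $|t|\le T/\sqrt B$ the integrand in the lemma is at most
\[
e^{-Bt^2/A^2}+e\sum_{y\ne0}\exp\bigl(-B(|y-t\bff|^2+t^2/T^2)\bigr).
\]
By \eqref{eqnorm}, $|y-t\bff|^2+t^2/T^2\ge|y|_T^2+(t-t_y)^2/A^2$ for a suitable real $t_y$.
Integrating over $t$ and using \eqref{eqtheta} finishes the proof.
\end{proof}

We can now prove (II). Let $L$ be large, and put
\[
q=\lceil\log^3L\rceil,\qquad N=\lfloor L/q\rfloor,\qquad Y=qN\in[L/2,L].
\]
For $0\le r<q$ let $F_r(u)=Y^{-\kappa}f(Y+r+Yu)$. The argument of $f$ lies in $[Y,3Y]$ when
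$0\le u\le1$. Hence \eqref{eqclass} shows that $F_r$ satisfies \eqref{eqF} with $A_1=3^{\kappa+1}A$ in
place of $A$. Let $\bff_r$ be the corresponding vector. Since $f(Y+r+qi)=Y^\kappa F_r(i/N)$,
\[
\sum_{L/2\le\ell\le2L}\|tf(\ell)\|^2\ge\sum_{0\le r<q}\dist\bigl(tY^\kappa\sqrt N\,\bff_r,\zb^N\bigr)^2.
\]
By H\"older's inequality with $q$ equal exponents, the integral in (II) is at most
\[
\max_{0\le r<q}\int_{V/\omega\le|t|\le T_1}
\exp\Bigl(-\eta q\dist\bigl(tY^\kappa\sqrt N\,\bff_r,\zb^N\bigr)^2\Bigr)dt.
\]
We use Lemma \ref{lem32} with $B=\eta q$, which exceeds $C_2\log^2N$ for large $L$. The range of
integration is admissible: $\log T_0\gg\sqrt L/\log^{7/2}L$, and so
$T_1Y^\kappa\sqrt N\le T_0/\sqrt B$. The last display is therefore at most
\[
\int_{|t|\ge V/\omega}\exp\bigl(-\eta Y^{2\kappa+1}t^2/A_1^2\bigr)dt+O\bigl(e^{-c_2\eta\log^3L}\bigr).
\]
Since $Y^{2\kappa+1}\asymp\omega^2$, condition (II) follows.

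\section{The proof of Proposition \ref{pro1}}\label{sec4}

We consider the sublattice of $\zb^N$ which is densest for the norm $|\cdot|_T$. Its elements turn
out to satisfy a common linear recurrence whose nonzero characteristic roots are roots of unity, and
such sequences cannot be very close to $\bff$. The passage from near-integrality to a recurrence is
in the spirit of Pisot's theorem \cite{Pi}. Here it is carried out for a whole lattice at once.

\subsection{Extremal subgroups}

Let $\rb^N$ carry any Euclidean norm. For a subgroup $M\subset\zb^N$ put
\[
\nu(M)=\log\det M+\rk M,\qquad \nu(\{0\})=0.
\]
The determinant of $M$ is the length of a nonzero vector in an exterior power of $\zb^N$, so $\nu$
attains its minimum. We call a minimizer \emph{extremal}. An extremal subgroup $D$ is primitive, that
is, $D=\rb D\cap\zb^N$. The next lemma is a form of the known functoriality of the
Harder--Narasimhan filtration, which was introduced for lattices by Stuhler \cite{Stu} and Grayson
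\cite{Gr}.

\begin{lemma}\label{lem41}
Let $\rb^N$ and $\rb^n$ carry Euclidean norms. Let $p:\rb^N\to\rb^n$ be a linear map of norm at most
$1$ with $p(\zb^N)\subset\zb^n$. If $D\subset\zb^N$ is extremal, and $D'\subset\zb^n$ has maximal
rank among the extremal subgroups, then $p(D)\subset D'$.
\end{lemma}

\begin{proof}
Put $E=D\cap p^{-1}(D')$. The map $p$ induces an isomorphism $D/E\to(p(D)+D')/D'$. Since $D'$ is
primitive, both sides are lattices in the corresponding quotient spaces. The isomorphism does not
increase the quotient norms, so it does not increase the determinant. Hence
\[
\nu(p(D)+D')-\nu(D')\le\nu(D)-\nu(E)\le0.
\]
Thus $p(D)+D'$ is extremal. It has the same rank as the primitive subgroup $D'$, and so it equals
$D'$.
\end{proof}

\subsection{Lattices of polynomials with small determinant}

We identify a real polynomial of degree less than $n$ with its vector of coefficients in $\rb^n$. In
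this subsection all norms and determinants are the standard ones.

Let $\mathcal M(g)$ be the Mahler measure of a nonzero real polynomial $g$. It is multiplicative, it
is at most $|g|$, and it is at least the absolute value of the lowest nonzero coefficient of $g$.
Dobrowolski's theorem \cite{Do} implies that there is an absolute constant $c_3>0$ such that
\begin{equation}\label{eqdob}
\mathcal M(g)\ge1+c_3/\log^3n
\end{equation}
for every irreducible $g\in\zb[z]$ with $1\le\deg g<n$, unless $\pm g$ is $z$ or a cyclotomic
polynomial $\Phi_k$.

\begin{lemma}\label{lem42}
Let $n$ be sufficiently large and $0<\Delta\le n/\log^{7/2}n$. Let $M\subset\zb^n$ be a subgroup with
$\rk M\ge n-\Delta$ and $\det M\le e^\Delta$. Then the greatest common divisor in $\qb[z]$ of the
elements of $M$ has the form
\[
R(z)=z^v(z-1)^a\prod_i\Phi_{k_i}(z),\qquad k_i\ge2,
\]
with $\deg R\le\Delta$ and $a\le4\sqrt\Delta$.
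\end{lemma}

\begin{proof}
Normalize $R$ to be a primitive integer polynomial. Its multiples of degree less than $n$ form a
space of dimension $n-\deg R$, so $\deg R\le\Delta$.

Choose an echelon basis $g_1,\dots,g_r$ of $M$, in which the order of vanishing at $z=0$ strictly
decreases. Let $g_1^*,\dots,g_r^*$ be its Gram--Schmidt orthogonalization. Each $g_i^*$ is a real
multiple of $R$ with the same lowest term as $g_i$. We have $\prod_i|g_i^*|=\det M$ and $r\ge n/2$.
Hence one of these polynomials, say $g^*$, satisfies
\begin{equation}\label{eqshort}
|g^*|^2\le e^{4\Delta/n}\le1+8\Delta/n.
\end{equation}
By Gauss's lemma $g_i/R\in\zb[z]$ for every $i$, so the lowest coefficient of $g^*/R$ is a nonzero
integer. Therefore
\[
\mathcal M(R)\le\mathcal M(g^*)\le|g^*|\le1+4/\log^{7/2}n.
\]
By \eqref{eqdob}, every irreducible factor of $R$ is, up to sign, $z$ or cyclotomic.

It remains to bound $a$, and we may assume $a\ge1$. We use a test polynomial of Chebyshev type, as do
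Borwein, Erd\'elyi and K\'os \cite{BEK}. Define $Q$ by
\[
Q(n\sin^2\theta)=\Bigl(\frac{\sin a\theta}{a\sin\theta}\Bigr)^2.
\]
This is a polynomial of degree $a-1$, with $Q(0)=1$ and $0\le Q(u)\le\min(1,n/(a^2u))$ for
$0<u\le n$. Comparison with an integral gives $\sum_{1\le i\le n}Q(i)^2\le2n/a^2$.

Write $g^*=z^s\sum_{i\ge0}\gamma_iz^i$, where $|\gamma_0|\ge1$. Then
$\sum_{i\ge1}\gamma_i^2\le8\Delta/n$ by \eqref{eqshort}. Since $(z-1)^a$ divides $g^*$, we have
$\sum_{i\ge0}\gamma_iQ(i)=0$. The Cauchy--Schwarz inequality now gives
$1\le\gamma_0^2\le(8\Delta/n)(2n/a^2)$, that is, $a\le4\sqrt\Delta$.
\end{proof}

\subsection{The distance to an extremal subgroup}

Let $A$, $F$, $\bff$ and $T_0$ be as in Proposition \ref{pro1}, with $N$ large in terms of $A$. Put
\[
\lambda=\bigl(68\log(16eA)\bigr)^2.
\]

\begin{proposition}\label{pro43}
Let $e^\lambda\le T\le T_0$, and let $D\subset\zb^N$ be extremal for the norm $|\cdot|_T$. Then
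$\dist(\bff,\rb D)\ge T^{-1/4}$.
\end{proposition}

\begin{proof}
Put $n=\lfloor N/(2Ae^\lambda)\rfloor$ and $\Delta=16(\log T)^2/\lambda$. For $0\le b\le N-n$ let
\[
p_b:\rb^N\to\rb^n,\qquad p_b(y)=(y_b,\dots,y_{b+n-1}).
\]

\emph{Step 1: one norm for all the maps $p_b$.} For $j\ge0$ let
\[
\mathbf w_j=2ATe^{-\lambda j}N^{-1/2}\bigl((i/n)^j\bigr)_{0\le i<n},
\]
with $0^0=1$. Put $\Sigma=\sum_{j\ge0}\mathbf w_j\mathbf w_j^{\mathsf T}$, and give $\rb^n$ the norm
whose square is $y^{\mathsf T}(I+\Sigma)^{-1}y$.

By \eqref{eqF}, the Taylor series of $F$ at $b/N$ converges to $F$ on $[b/N,(b+n)/N]$. Thus
\[
Tp_b(\bff)=\sum_{j\ge0}s_j\mathbf w_j,\qquad
|s_j|=\frac{|F^{(j)}(b/N)|}{2A\,j!}\Bigl(\frac{ne^\lambda}N\Bigr)^j\le2^{-j-1}.
\]
By the Cauchy--Schwarz inequality,
$\langle g,Tp_b(\bff)\rangle^2\le\sum_j\langle g,\mathbf w_j\rangle^2$ for all $g\in\rb^n$.
Consequently, as quadratic forms,
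\[
p_b(I+T^2\bff\bff^{\mathsf T})p_b^{\mathsf T}\le I+\Sigma.
\]
This says that $p_b^{\mathsf T}$ has norm at most $1$ for the dual norms. Hence $p_b$ has norm at
most $1$ as a map from $(\rb^N,|\cdot|_T)$ to $\rb^n$ with its new norm.

\emph{Step 2: the new norm changes determinants little.} As $T\ge2A$, we have
$|\mathbf w_j|^2\le T^4e^{-2\lambda j}$. Adding the matrices $\mathbf w_j\mathbf w_j^{\mathsf T}$ one
at a time gives
\[
\log\det(I+\Sigma)\le\sum_{j\ge0}\log\bigl(1+T^4e^{-2\lambda j}\bigr)\le2\Delta.
\]
Indeed, at most $3\log T/\lambda$ terms have $j\le2\log T/\lambda$, each of them is at most $5\log T$,
and the others add up to at most $2$. All eigenvalues of $(I+\Sigma)^{-1}$ are at most $1$, so the
restriction of this form to any subspace has determinant at least $e^{-2\Delta}$. Thus the new
determinant of any subgroup of $\zb^n$ is at least $e^{-\Delta}$ times its standard determinant.

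\emph{Step 3: a common recurrence.} Let $D'\subset\zb^n$ be extremal of maximal rank for the new
norm. Since $\nu(D')\le0$, Step 2 gives
\[
\log H(\rb D')+\rk D'\le\Delta.
\]
Let $M$ be the set of vectors in $\zb^n$ orthogonal to $D'$ for the standard inner product. A
rational subspace and its orthogonal complement have the same height. Hence $M$ has rank at least
$n-\Delta$ and standard determinant at most $e^\Delta$. Also
$\Delta\le N/\log^4N\le n/\log^{7/2}n$. So Lemma \ref{lem42} applies, and we let $R$, $v$, $a$, $k_i$ be
as there.

By Step 1 and Lemma \ref{lem41}, $p_b(D)\subset D'$ for every $b$. Therefore
\begin{equation}\label{eqorth}
\langle z^bg,y\rangle=\langle g,p_b(y)\rangle=0\qquad(g\in\qb M,\ y\in D,\ 0\le b\le N-n).
\end{equation}
There are $g_1,g_2\in\qb M$ with greatest common divisor $R$. To see this, fix $g_1\ne0$. For each
irreducible factor of $g_1/R$, the $g\in\qb M$ such that this factor divides $g/R$ form a proper
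subspace, and we take $g_2$ outside these finitely many subspaces. By B\'ezout's identity,
$R=u_1g_1+u_2g_2$ with $\deg u_1,\deg u_2<n$. Since $2n\le N/2$, it follows from \eqref{eqorth} that
\emph{every multiple of $R$ of degree at most $N/2$ is orthogonal to $D$.}

\emph{Step 4: a multiple of $R$ which correlates with $\bff$.} Let $J_k=(1+z+\dots+z^{k-1})/k$. This
polynomial is divisible by $\Phi_k$ for $k\ge2$. Put
\[
w(z)=(z^d-1)^a\,K(z),\qquad K(z)=z^vJ_{\lceil N/9\rceil}(z)\prod_iJ_{k_i}(z),
\]
where $d=\lfloor N/(4a)\rfloor\ge N/(8a)$ if $a\ge1$, and the first factor is $1$ if $a=0$. Then $R$
divides $w$. From $k\ll\deg\Phi_k\cdot\log(2\deg\Phi_k)$ we get $v+\sum_ik_i\ll\Delta\log N=o(N)$. Hence
$\deg w\le N/2$, and $w$ is orthogonal to $D$.

The coefficients of each $J_k$, and so those of $K$, are nonnegative with sum $1$. It follows that
\[
|w|\le2^a|J_{\lceil N/9\rceil}|\le3\cdot2^aN^{-1/2}.
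\]
It also follows that $\sqrt N\langle w,\bff\rangle$ is an average of $a$-th differences of $F$ with
step $d/N$. Each difference equals $(d/N)^aF^{(a)}(\xi)$ for some $\xi\in[0,1]$, and $F^{(a)}$ has
constant sign by \eqref{eqF}. Using $a!\ge(a/e)^a$, we find
\[
|\langle w,\bff\rangle|\ge N^{-1/2}A^{-1}(8eA)^{-a},
\]
and this is also true for $a=0$. Therefore
\[
\dist(\bff,\rb D)\ge\frac{|\langle w,\bff\rangle|}{|w|}\ge(16eA)^{-a-1}.
\]
Finally $a+1\le4\sqrt\Delta+1\le17\log T/\sqrt\lambda$. By the choice of $\lambda$, the right-hand side
is at least $T^{-1/4}$.
\end{proof}

\subsection{Descent in $T$}

Let $\mu(T)$ be the minimum of $\nu$ for the norm $|\cdot|_T$. Let $e^\lambda\le T\le T_0$, let $D$ be
extremal for this norm, and put $\delta=\dist(\bff,\rb D)$. By \eqref{eqdet} and Proposition
\ref{pro43},
\[
\frac{{\det}_{\sqrt T}(D)^2}{{\det}_T(D)^2}\le\frac{T^{-1}+\delta^2}{\delta^2}\le1+T^{-1/2}.
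\]
Hence $\mu(T)\ge\mu(\sqrt T)-T^{-1/2}$. We start from $T_0$ and take square roots until the parameter
falls below $e^\lambda$. The losses $T^{-1/2}$ add up to at most $1$. For $1\le T<e^\lambda$, formula
\eqref{eqdet} and $H(U)\ge1$ give $\mu(T)\ge-\frac12\log(1+A^2e^{2\lambda})$. Thus $\mu(T_0)\ge-C_3$
with $C_3$ depending only on $A$.

By \eqref{eqdet} once more, every rational subspace $U$ satisfies
\[
H(U)^2e^{2\dim U}\bigl(T_0^{-2}+\dist(\bff,U)^2\bigr)\ge e^{-2C_3}|\bff|^2\ge e^{-2C_3}A^{-2}.
\]
This proves Proposition \ref{pro1}, and with it Theorem \ref{mth1}.

\section{The proof of Theorem \ref{mth2}}\label{sec5}

For a bounded measurable $\psi:[0,1]\to\rb$ write $\widetilde\psi(u)=\int_0^1\psi(s)e^{-su}\,ds$. We
first show that such transforms can move any $n$ numbers very close to integers, with $\log\sup|\psi|$
only about $\sqrt n$.

\begin{lemma}\label{lem51}
Let $n$ be large and $d=\lceil\sqrt n\log^2n\rceil$. For any real $v_1,\dots,v_n$ there is a $\psi$
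with $\sup|\psi|\le e^{5d}$ and
\[
\|v_\ell+\widetilde\psi(\ell)\|\le ne^{-\log^2n}\qquad(1\le\ell\le n).
\]
\end{lemma}

\begin{proof}
Let $\mathcal T_d$ be the Chebyshev polynomial of degree $d$, and put
\[
G(u)=\frac{\mathcal T_d(2e^{(1-u)/n}-1)}{\mathcal T_d(2e^{1/n}-1)}\cdot n\int_0^{1/n}e^{-su}\,ds.
\]
Then $G(0)=1$. The denominator is at least
\[
\mathcal T_d(1+2/n)\ge\tfrac12(1+2/\sqrt n)^d\ge\tfrac12e^{\log^2n},
\]
so $|G(u)|\le2e^{-\log^2n}$ for $u\ge1$. The coefficients of $\mathcal T_d(2z-1)$ alternate in sign,
and their absolute values add up to $\mathcal T_d(3)\le6^d$. Expanding the numerator, we see that for
$1\le k\le n$ we have $G(u-k)=\widetilde{\psi_k}(u)$, where $\psi_k$ is supported in $[0,(d+1)/n]$ and
$\sup|\psi_k|\le n6^de^{2d+1}$.

Choose $\theta_n,\theta_{n-1},\dots,\theta_1\in[-1/2,1/2]$, in this order, so that
\[
v_\ell+\sum_{\ell\le k\le n}\theta_kG(\ell-k)\in\zb\qquad(1\le\ell\le n).
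\]
Put $\psi=\sum_k\theta_k\psi_k$, so that $\sup|\psi|\le e^{5d}$. The terms with $k<\ell$ contribute at
most $ne^{-\log^2n}$ to $\widetilde\psi(\ell)$, and the lemma follows.
\end{proof}

We now construct $f$. We may assume that $\varepsilon$ is small in terms of $\kappa$. Take large
integers $n_1<n_2<\cdots$, let $d_k$ be the corresponding values of $d$, and put $t_k=e^{6d_k}$. Let
the $n_k$ grow so fast that
\[
\sum_{k\ge1}e^{-d_k}\le\varepsilon,\qquad \sum_{i>k}e^{-d_i}\le t_k^{-2}\quad(k\ge1).
\]
Start with $f_0(u)=u^\kappa$. Given $f_{k-1}$, apply Lemma \ref{lem51} with $n=n_k$ and
$v_\ell=t_kf_{k-1}(\ell)$, and add $t_k^{-1}$ times the resulting transform to obtain $f_k$. The limit
has the form $f(u)=u^\kappa+\widetilde\psi(u)$ with $\sup|\psi|\le\varepsilon$. Thus
$|f(u)-u^\kappa|\le\varepsilon/u$, and
\begin{equation}\label{eqnear}
\|t_kf(\ell)\|\le2n_ke^{-\log^2n_k}\qquad(1\le\ell\le n_k).
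\end{equation}

Let $u\ge1$. For $j<\kappa$ we have $|\widetilde\psi^{(j)}(u)|\le\varepsilon u^{\kappa-j}$, while for
$j>\kappa$
\[
|\widetilde\psi^{(j)}(u)|\le\varepsilon\int_0^\infty s^{j-\kappa-1}e^{-su}\,ds
=\varepsilon\,\Gamma(j-\kappa)u^{\kappa-j}.
\]
The $j$-th derivative of $u^\kappa$ has absolute value
$|\Gamma(j-\kappa)/\Gamma(-\kappa)|u^{\kappa-j}$. For small $\varepsilon$ this is at least
$2|\widetilde\psi^{(j)}(u)|$ for all $j\ge0$. Hence $f\in\mathcal F_\kappa$.

Now fix $m$, let $k\to\infty$, and write $n=n_k$ and $t=t_k$. Define $L$ by $n=L(\log L)^{2\alpha}$, and
put $x=L^{1+\kappa}$ and $h=1/(2t)$. Then
\begin{equation}\label{eqh}
\log(1/h)\ll\sqrt L\,(\log L)^{2+\alpha}.
\end{equation}
A partition with sum $s\le x+1$ has $O(x)$ parts. If all its parts $f(\ell)$ have $\ell\le n$, then
\eqref{eqnear} gives $\|ts\|<1/4$. So $s$ lies in none of the intervals
\begin{equation}\label{eqint}
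\Bigl(\frac{j+1/4}t,\ \frac{j+3/4}t\Bigr],\qquad j\in\zb.
\end{equation}
To count the other partitions we use the random model of Section \ref{sec2}. We have
$\pb(X_\ell\ge1)\le e^{-\tau f(\ell)}$, and $\tau f(\ell)\gg\log^2L$ for $\ell>n$. By \eqref{eqmom}, the
number of partitions with sum at most $x+1$ which use an index $\ell>n$ is at most
\[
e^{\Psi(\tau)+\tau(x+1)}\sum_{\ell>n}e^{-\tau f(\ell)}\ll e^{\Psi(\tau)+\tau x}Le^{-c_4\log^2L}
=o(\rho_{f,m}(x)),
\]
for some $c_4>0$. The interval $(x,x+1]$ contains at least $t-2$ of the disjoint intervals
\eqref{eqint}. One of them, say $(x',x'+h]$, therefore satisfies
$P_{f,m}(x',h)=o(h\rho_{f,m}(x))$.

Finally, $\Psi(\tau)+\tau x=\min_{s>0}(\Psi(s)+sx)$ increases with $x$, and
$\Psi''(\tau)\asymp L^{2\kappa+1}$ by Lemma \ref{lem21}. Hence $\rho_{f,m}(x)\ll\rho_{f,m}(x')$. In view
of \eqref{eqh}, the pairs $(x',h)$ have the required properties. This proves Theorem \ref{mth2}.

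\end{document}
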